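\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\sconv}[1]{\mathrm{conv}\!\left\{#1\right\}}
\newcommand{\Vol}[1]{\mathrm{Vol}\!\left(#1\right)}
\newcommand{\card}[1]{\left|#1\right|}
\newcommand{\pro}[2]{\left\langle\eta_{#1},#2\right\rangle}
\newcommand{\0}{\mathbf{0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\begin{document}
\subjclass[2020]{52B20 (Primary); 14M25 (Secondary)}
\title[The Kasprzyk--Kreuzer--Nill bounds]{On the Kasprzyk--Kreuzer--Nill bounds for\\ toric log del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Kasprzyk, Kreuzer, and Nill bounded the volume and the number of boundary lattice points of a lattice polygon whose edges have integral distance at most $k$ from an interior lattice point. A short proof of their theorem is given, by counting along the lines parallel to one well-chosen edge. For $k\geq 2$ it yields the sharp bounds $2k(k+1)^2$ and $2(k+1)^2$, respectively.
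\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
In order to list the toric log del Pezzo surfaces of a given index, it helps to know how large the associated lattice polygons can be. We show that this question can be settled by a brief convexity argument.

Let $N\cong\Z^2$ be a lattice with dual $M$, and let $Q\subset N\otimes\R$ be a convex polygon with vertices in $N$. We write $\partial Q$ for its boundary and $\Vol{Q}$ for twice its area. The terminology is that of~\cite{KKN10}:
\begin{itemize}
\item $Q$ is an \emph{IP-polygon} when $\0$ is an interior point;
\item $Q$ is an \emph{LDP-polygon} when, in addition, all its vertices are primitive.
\end{itemize}
The face fans of the LDP-polygons are precisely the fans of the toric log del Pezzo surfaces; see~\cite[\S2]{DN08}. No algebraic geometry will be needed below.

Each facet $F$ of an IP-polygon is cut out by an inequality $\pro{F}{v}\leq l_F$, where $\eta_F\in M$ is primitive. The positive integer $l_F$ is the \emph{local index} of $F$. The largest of these integers is the \emph{maximal local index} $m_Q$. For an LDP-polygon, their least common multiple is the index of the surface.

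The main theorem of Kasprzyk, Kreuzer, and Nill~\cite[Theorem~1.1]{KKN10} states that an IP-polygon with $m_Q=k\geq 2$ satisfies:
\begin{equation}\label{eq:KKN}
\card{\partial Q\cap N}\leq B,\qquad\Vol{Q}\leq kB,
\end{equation}
with $B=4k^2+8k$. In its detailed form~\cite[Theorem~4.4 and Corollary~4.5]{KKN10} it allows $B=4k^2+8k-2$ for LDP-polygons, and $B=4k^2+4k-2$ for LDP-polygons when $k\geq 3$ is prime. (Their paper also reports a computer classification up to index $16$, which we do not revisit.)

In Sections~\ref{sec:depth} and~\ref{sec:IP} we prove the following:

\begin{theorem}\label{thm:main}
Every IP-polygon $Q$ with $m_Q=k\geq 2$ satisfies:
\[\card{\partial Q\cap N}\leq 2(k+1)^2,\qquad\Vol{Q}\leq 2k(k+1)^2.\]
\end{theorem}

Since $2(k+1)^2<4k^2+4k-2$ for $k\geq 2$, this contains all three versions of~\eqref{eq:KKN}. Both bounds are attained for every $k\geq 2$ (Example~\ref{eg:triangles}).

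The proof in~\cite{KKN10} uses a \emph{special facet}, following~\cite{Obr07,DN08}: here, a facet whose cone contains the sum of all the boundary lattice points. It bounds the length of each facet, estimates from both sides the sum of the heights of the boundary points below the origin, and solves a quadratic inequality in each of two parity cases. The LDP versions also require the equality case of the facet bound and a projection lemma. We instead choose the facet for which $Q$ extends least far on the other side of the origin. The boundary points can then be counted directly, and none of these steps is needed. The only result we quote is Carath\'eodory's theorem in the plane.

The volume bound of Theorem~\ref{thm:main} is not new. Bohnert~\cite[\S3.4]{Boh23} obtained it under the weaker hypothesis that $\0$ is the only interior lattice point of $Q/k$. His proof develops a theory of lattice width data and treats separately the convex bodies crossed by one, two, or more lattice lines in the width direction. We have not found the sharp bound on $\card{\partial Q\cap N}$ in the literature. The related inequality of Bohnert and Springer~\cite[Theorem~1.1]{BS24}, applied to $Q/k$, counts only the boundary points lying in $kN$.

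Section~\ref{sec:LDP} is a supplement, and is not required for any version of~\eqref{eq:KKN}. There the same count gives the optimal number of boundary points for LDP-polygons:

\begin{theorem}\label{thm:LDP}
Every LDP-polygon $Q$ with $m_Q=k\geq 3$ satisfies:
\[\card{\partial Q\cap N}\leq 2k(k+1),\qquad\Vol{Q}\leq 2k^2(k+1).\]
\end{theorem}

\section{The facet of least depth}\label{sec:depth}
In this section we choose a facet and count the boundary points along the lines parallel to it. Lengths are lattice lengths, so that a primitive vector has length one, and $n_F$ denotes the length of the facet $F$. The \emph{depth} of a facet $F$ of an IP-polygon $Q$ is the positive integer:
\[d_F:=\max\{-\pro{F}{v}\,:\,v\in Q\}.\]

\begin{lemma}\label{lem:depth}
An IP-polygon $Q$ with $m_Q=k$ has a facet of depth at most $2k$.
\end{lemma}
\begin{proof}
The edge vectors of $Q$ sum to zero, so $\sum_F n_F\eta_F=\0$. Hence $\0$ lies in the convex hull of the $\eta_F$ and, by Carath\'eodory's theorem, in the convex hull of three of them. Dividing this convex combination by its largest coefficient, we find facets $F$, $G$, $H$ such that:
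\[-\eta_F=\lambda\eta_G+\mu\eta_H,\qquad 0\leq\lambda,\mu\leq 1.\]
Thus $-\pro{F}{v}\leq\lambda l_G+\mu l_H\leq 2k$ for all $v\in Q$.
\end{proof}

\begin{proposition}\label{prop:count}
Let $F$ be a facet of least depth of an IP-polygon $Q$. Write $l:=l_F$ and $d:=d_F$, and let $c$ be the length of the chord of $Q$ through $\0$ parallel to $F$. Then:
\[\card{\partial Q\cap N}\leq\frac{(l+d)(c+2d)}{d}.\]
\end{proposition}
\begin{proof}
Choose coordinates $(x,y)$ on $N$ with $\eta_F=(0,1)$. The top face of $Q$ is $F$, at height $l$ and of length $f:=n_F$. Let $F'$ be the bottom face, at height $-d$ and of length $g\geq 0$. Each of the $l+d-1$ horizontal lattice lines in between meets $\partial Q$ in two points, so:
\begin{equation}\label{eq:rows}
\card{\partial Q\cap N}\leq(f+1)+(g+1)+2(l+d-1)=f+g+2(l+d).
\end{equation}
If $g>0$ then $F'$ is a facet of depth $l$, and so $d\leq l$. In any case, $dg\leq lg$.

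By convexity $Q$ contains the segment $(dF+lF')/(l+d)$. This lies at height zero, so its length $(df+lg)/(l+d)$ is at most $c$. Therefore:
\begin{equation}\label{eq:chord}
d(f+g)\leq df+lg\leq c(l+d).
\end{equation}
Substitute this bound on $f+g$ into~\eqref{eq:rows}.
\end{proof}

\begin{remark}
The count~\eqref{eq:rows} and the trapezoid spanned by $F$ and $F'$ go back to Scott~\cite{Sco76}; see also~\cite{HS09}. A facet is compared with the parallel chord through $\0$ in~\cite[Proposition~4.1]{KKN10}, and a similar chord controls the area in~\cite[Proposition~3.1]{Boh23}. What we add is the choice of $F$.

Dividing by the largest coefficient is a standard device, and Lemma~\ref{lem:depth} is a lattice analogue of Blaschke's theorem that the width of a planar convex body is at most three times its inradius~\cite{Bla14}. In particular it shows that $Q/k$ has lattice width at most three. That conclusion is known for every planar convex body with one interior lattice point, by an extensive case analysis~\cite[Theorem~1.1]{ACFH26}.
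\end{remark}

\section{Bounding the boundary and volume of IP-polygons}\label{sec:IP}
It only remains to bound the chord.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Keep the notation and coordinates of Proposition~\ref{prop:count}. An endpoint $(t,0)$ of the chord lies on some facet $G$. If $\eta_G=(p,q)$ then $pt=l_G$, so $p$ is a non-zero integer and $|t|\leq l_G\leq k$. Hence $c\leq 2k$. Since also $l\leq k$, Proposition~\ref{prop:count} gives:
\begin{equation}\label{eq:final}
\card{\partial Q\cap N}\leq\frac{2(k+d)^2}{d}=2(k+1)^2-\frac{2(d-1)(k^2-d)}{d}.
\end{equation}
This is at most $2(k+1)^2$, because $1\leq d\leq 2k\leq k^2$ by Lemma~\ref{lem:depth}. Finally, as in~\cite{KKN10}, we cut $Q$ into triangles with apex $\0$ to obtain:
\begin{equation}\label{eq:volume}
\Vol{Q}=\sum_G n_Gl_G\leq k\sum_G n_G=k\card{\partial Q\cap N}.
\end{equation}
The volume bound follows.
\end{proof}

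Neither bound can be lowered, as the triangles of~\cite[Example~4.2]{KKN10} show.

\begin{example}\label{eg:triangles}
For positive integers $a$ and $b$ put:
\[Q(a,b):=\sconv{(-b(a+1),a),\,(b(a+1),a),\,(0,-1)}.\]
The facet inequalities are $y\leq a$ and $\pm x-by\leq b$, so the maximal local index is $\max\{a,b\}$. The facets have lengths $2b(a+1)$, $a+1$, and $a+1$. Hence there are $2(a+1)(b+1)$ boundary lattice points, and the volume is $2b(a+1)^2$. In particular $Q(k,k)$ attains both bounds of Theorem~\ref{thm:main}.
\end{example}

\begin{remark}
The hypothesis $k\geq 2$ was used only to ensure that $2k\leq k^2$. For $k=1$ we have $d\in\{1,2\}$, and~\eqref{eq:final} recovers the familiar fact that a reflexive polygon has at most nine boundary lattice points.
\end{remark}

\section{Sharpening the bounds for LDP-polygons}\label{sec:LDP}
The proof above used the estimates $l\leq k$ and $c\leq 2k$. The purpose of this section is to show that one of the two improves when the vertices are primitive.

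\begin{lemma}\label{lem:primitive}
Let $Q$ be an LDP-polygon with $m_Q=k\geq 2$, and let $F$ be a facet with $l_F=k$. The chord of $Q$ through $\0$ parallel to $F$ has length at most $2(k-1)$.
\end{lemma}
\begin{proof}
Take coordinates with $\eta_F=(0,1)$. Let $(e,k)$ be the right-hand vertex of $F$, and let $G$ be the other facet containing it. Then $\eta_G=(p,q)$ with $p\geq 1$, and every $(t,0)\in Q$ satisfies $t\leq l_G/p$. If $p\geq 2$ then $t\leq k/2\leq k-1$. If $p=1$ then $l_G=e+qk$ is not divisible by $k$, since $(e,k)$ is primitive, and so $t\leq l_G\leq k-1$. In the same way the left-hand vertex gives $t\geq-(k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LDP}]
In Proposition~\ref{prop:count} we have either $l\leq k-1$ and $c\leq 2k$ or, by Lemma~\ref{lem:primitive}, $l=k$ and $c\leq 2(k-1)$. Both alternatives give:
\[\card{\partial Q\cap N}\leq\frac{2(k+d)(k-1+d)}{d}=2k(k+1)-\frac{2(d-1)(k^2-k-d)}{d}.\]
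Since $k\geq 3$, Lemma~\ref{lem:depth} yields $1\leq d\leq 2k\leq k^2-k$, so this is at most $2k(k+1)$. Now apply~\eqref{eq:volume}.
\end{proof}

\begin{example}
The triangle $Q(k,k-1)$ has the primitive vertices $(\pm(k^2-1),k)$ and $(0,-1)$, and maximal local index $k$. It has $2k(k+1)$ boundary lattice points, so the first bound of Theorem~\ref{thm:LDP} is sharp. Its volume $2(k-1)(k+1)^2$ is smaller than the second bound by $2k+2$.
\end{example}

We end with a question left open by this example. Does $Q(k,k-1)$ have the largest volume amongst the LDP-polygons of maximal local index $k$?

\end{document}
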